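\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{framed}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{fact}{Fact}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\newcommand{\floor}[1]{\lfloor #1 \rfloor}
\newcommand{\Fill}{\textnormal{\textsc{Fill}}}

\begin{document}

\title{Monotone Min-Plus Product without Scaling}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof that the min-plus product of an arbitrary $n\times n$ integer matrix and a monotone matrix with entries bounded by $O(n)$ can be computed in expected time $\tilde{O}(n^{(3+\omega)/2})$, a theorem of [Chi, Duan, Xie and Zhang 2022]. Their algorithm and its streamlined deterministic version [Jin, Park, Saha and Xu 2026] recover the output bit by bit and track a hierarchy of rounded segments. Ours multiplies two polynomial matrices once, and then fills each output row by a five-line recursion on the columns. No entry is rounded, the only data structures are arrays, and the running time follows from a union bound and a telescoping sum.

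The same recursion computes monotone min-plus convolution in expected time $\tilde{O}(n^{1.5})$, and a short variant handles column-monotone matrices.
\end{abstract}

\section{Introduction}

Given $n\times n$ matrices $A$ and $B$, the min-plus product problem asks for the matrix $C=A\star B$ with entries $C_{i,j}=\min_k\{A_{i,k}+B_{k,j}\}$. For years the best bound was Williams' $n^3/2^{\Omega(\sqrt{\log n})}$~\cite{Wil18}. Alman and Vassilevska Williams recently obtained a truly subcubic algorithm for polynomially bounded integers, with an exponent very close to $3$; Saha and Ye~\cite{SY26} improved the bound to $O(n^{2.9964})$.

Structured inputs allow much smaller exponents. Integers of absolute value at most $W$ can be handled in time $\tilde{O}(Wn^\omega)$, where $\omega$ is the exponent of matrix multiplication~\cite{AGM97}. Bringmann, Grandoni, Saha and Vassilevska Williams~\cite{BGSV19} gave a truly subcubic algorithm for bounded-difference matrices, in which neighboring entries differ by $O(1)$, and applied it to language edit distance and RNA folding. Chi, Duan and Xie~\cite{CDX22} lowered the time to $\tilde{O}(n^{2+\omega/3})$. That problem reduces to the one where $A$ is arbitrary and $B$ has the following form~\cite{GPVX21}.

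\begin{definition}
An $n\times n$ matrix of nonnegative integers bounded by $O(n)$ is \textbf{monotone} if its rows are non-decreasing, and \textbf{column-monotone} if its columns are non-decreasing.
\end{definition}

For monotone $B$, the exponent went from $(15+\omega)/6$~\cite{VX20} to $(12+\omega)/5$~\cite{GPVX21}, and then to $(3+\omega)/2$ in the work of Chi, Duan, Xie and Zhang~\cite{CDXZ22}. D\"urr~\cite{Dur23} extended their algorithm to rectangular matrices. Jin, Park, Saha and Xu~\cite{JPSX26} reorganized it and made it deterministic, at the cost of a factor $n^{o(1)}$.

The analogous problem for two sequences of length $n$ is the min-plus convolution $C=A\diamond B$. Here $C_j$, for $2\le j\le 2n$, is the minimum of $A_k+B_{j-k}$ over all $k$ for which both terms exist.

\begin{definition}
A sequence of $n$ nonnegative integers bounded by $O(n)$ is \textbf{monotone} if it is non-decreasing.
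\end{definition}

For two monotone sequences, Chan and Lewenstein~\cite{CL15} achieved time $O(n^{1.859})$, and \cite{CDXZ22} achieved $\tilde{O}(n^{1.5})$. See~\cite{BDP24,HMS26,JPSX26} for extensions.

\subsection{Our results}

Our contribution is a simpler proof of the main theorem of~\cite{CDXZ22}.

\begin{theorem}\label{matrix}
Let $A$ be any $n\times n$ integer matrix and let $B$ be an $n\times n$ monotone matrix. Then $A\star B$ can be computed by a Las Vegas algorithm in expected time $\tilde{O}(n^{(3+\omega)/2})$.
\end{theorem}

The proof is in Section~\ref{sec:product}. Its only outside tools are fast multiplication of polynomial matrices and the density of primes. The other two theorems of~\cite{CDXZ22} follow with little extra work, in Section~\ref{sec:conv} and in the appendix.

\begin{theorem}\label{conv}
The min-plus convolution of two monotone sequences of length $n$ can be computed by a Las Vegas algorithm in expected time $\tilde{O}(n^{1.5})$.
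\end{theorem}

\begin{theorem}\label{column}
Theorem~\ref{matrix} also holds when $B$ is column-monotone instead of monotone.
\end{theorem}

These are the bounds of~\cite{CDXZ22}, so the applications given there carry over. We do not reprove the deterministic bounds of~\cite{JPSX26}.

\subsection{Technical overview}

\noindent\textbf{The common starting point.} By writing entries as exponents, as in~\cite{AGM97}, one can count for every $i,j$ how many of the sums $A_{i,k}+B_{k,j}$ lie in each residue class modulo $p$. This takes time $\tilde{O}(pn^\omega)$. The counts do not tell us whether a value $v$ occurs as a sum, since a sum may be congruent to $v$ without being equal to it. We keep the plan of~\cite{CDXZ22}, which builds on~\cite{CDX22}: let $p$ be a random prime, so that such erroneous terms are rare, and subtract them. The difficulty is to find them.

\medskip
\noindent\textbf{Earlier proofs.} The algorithm of~\cite{CDXZ22} splits the input into nine instances by residues, and computes a coarse product of each with segment trees. It then passes through $\Theta(\log n)$ scales. Each scale has its own polynomial product, $21$ families of segments, and an approximate output whose piecewise monotonicity must be proved.

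The simplest earlier proof we know is that of~\cite{JPSX26}, with its search for a modulus replaced by a random prime. An outer recursion halves the entries and reduces the problem to verifying candidate outputs. A second reduction restricts the residues, so that high-order parts add without carries. Each verification then refines a hierarchy of rounded segments, and turns the surviving segments into counts. The table compares the three proofs, leaving out the search for a modulus.

\begin{center}
\begin{tabular}{lccc}
\hline
 & \cite{CDXZ22} & \cite{JPSX26} & Section~\ref{sec:product}\\
\hline
Polynomial matrix products & $\Theta(\log n)$ & $\Theta(\log n)$ & $1$\\
Output recovered bit by bit & yes & yes & no\\
Input split by residues & yes & yes & no\\
Segments of rounded entries & yes & yes & no\\
Updates on intervals of the output & yes & yes & no\\
\hline
\end{tabular}
\end{center}

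\noindent\textbf{Recursion on columns.} The purpose of scaling is to supply an estimate of each output entry. But the rows of $C$ are non-decreasing, so entries already computed supply such estimates: $C_{i,l}\le C_{i,m}\le C_{i,r}$ for $l<m<r$. We therefore compute the middle entry of an interval of columns, and recurse on the two halves. From the two endpoints alone we can write down a range containing every difference between the $k$-th sum and a possible answer. Unless this range contains a nonzero multiple of $p$, the index $k$ causes no error anywhere in the interval, and we drop it. We treat the remaining indices by brute force. On each level of the recursion the ranges of one index have total length $O(n)$, so the index is kept only $\tilde{O}(n/p)$ times in expectation.

Parts of this argument have precedents. Solving the middle position first is the classical way to find row minima whose \emph{positions} are monotone~\cite{AKMSW87}; here the \emph{values} are monotone. Balancing the number of pieces against their width is how \cite{CDXZ22} bounds its segments. Closeness to a nonzero multiple of the modulus appears in the analyses of~\cite{CDXZ22,JPSX26,HMS26}. Di Gravina~\cite{dG26} uses it directly as a pruning test for products of two monotone factors, within the framework of halving and rounded segments. What is new here, to our knowledge, is to take the ranges from exact neighboring outputs. One recursion then does both the search for the answer and the search for the errors.

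\section{Preliminaries}\label{sec:pre}

\noindent\textbf{Notations.} We write $[a,b]$ for the set of integers from $a$ to $b$, and $[n]=[1,n]$. The residue $a\bmod p$ lies in $[0,p-1]$. The notation $\tilde{O}$ hides factors polylogarithmic in $n$. Arithmetic on input entries and on $O(\log n)$-bit integers takes constant time. We assume that $n$ is sufficiently large.

\medskip
\noindent\textbf{Polynomial matrices.} As in~\cite{CDXZ22}, we take $2\le\omega<3$ such that $n\times n$ matrices can be multiplied in $O(n^\omega)$ arithmetic operations. (If $\omega$ is read as an infimum, all bounds involving it gain the usual factor $n^{o(1)}$.) We use two standard consequences of fast polynomial arithmetic, for integer coefficients of $O(\log n)$ bits. Two $n\times n$ matrices of polynomials of degree less than $d$ can be multiplied in time $\tilde{O}(dn^\omega)$. Two bivariate polynomials of degrees less than $d_1$ and $d_2$ in the two variables can be multiplied in time $\tilde{O}(d_1d_2)$.

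\medskip
\noindent\textbf{Random primes.} Throughout, $\alpha\in(0,1)$ is a constant and $p$ is a uniformly random prime between $n^\alpha$ and $2n^\alpha$, found with a sieve. This is our only random choice. By the prime number theorem there are $\Omega(n^\alpha/\log n)$ such primes, and a nonzero integer of absolute value $O(n)$ is divisible by $O(1)$ of them. A union bound gives the following.

\begin{fact}\label{prime}
A fixed set $I$ of integers of absolute value $O(n)$ contains a nonzero multiple of $p$ with probability $O(|I|\,n^{-\alpha}\log n)$.
\end{fact}

\noindent\textbf{Bounding the entries of $A$.} Let the entries of $B$ lie in $[0,W]$, where $W=O(n)$. By a standard reduction we may assume the same for the matrix $A$. First subtract from each row of $A$ its minimum, which shifts the same row of $C$ by a known amount. Now all $C_{i,j}\le W$. Then lower every entry of $A$ above $W$ to $W$. The affected sums remain at least $W$, so $C$ does not change.

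\section{Monotone min-plus product}\label{sec:product}

\subsection{Algorithm}

The algorithm for Theorem~\ref{matrix} has two phases.

\medskip
\noindent\textbf{Counting residues.} Multiply the matrices $(x^{A_{i,k}\bmod p})_{i,k}$ and $(x^{B_{k,j}\bmod p})_{k,j}$, and reduce the exponents of the result modulo $p$. For $e\in[0,p-1]$, the coefficient of $x^e$ in entry $(i,j)$ is
\begin{equation}\label{counts}
N_{i,j}[e]=\#\{k\in[n] : A_{i,k}+B_{k,j}\equiv e \pmod p\}.
\end{equation}

\noindent\textbf{Filling a row.} The rows of $C$ are computed separately. Fix $i$ and write
\[
S_{k,j}=A_{i,k}+B_{k,j},\qquad c_j=\min_k S_{k,j}=C_{i,j},\qquad N_j=N_{i,j}.
\]
An entry of $S$ is evaluated only when it is needed. Each $S_{k,j}$ is non-decreasing in $j$, and hence so is $c_j$.

\begin{definition}
For columns $l<r$, the \textbf{range} of an index $k\in[n]$ is
\[
I_k(l,r)=[\,S_{k,l}-c_r,\ S_{k,r}-c_l\,].
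\]
Let $K(l,r)$ be the set of indices $k$ for which $I_k(l,r)$ contains a nonzero multiple of $p$.
\end{definition}

Once $c_l$ and $c_r$ are known, two divisions decide whether $k\in K(l,r)$. We compute $c_1$ and $c_n$ by brute force, and call $\Fill(1,n,[n])$.

\begin{framed}
\noindent $\Fill(l,r,L)$:
\begin{enumerate}
\item If $r=l+1$, return. Otherwise let $m=\floor{(l+r)/2}$.
\item Scan the list $L$ to form $K=L\cap K(l,r)$.
\item For each $k\in K$, decrease $N_m[S_{k,m}\bmod p]$ by one.
\item Output as $c_m$ the minimum of $\{S_{k,m} : k\in K\}\cup\{v\in[c_l,c_r] : N_m[v\bmod p]>0\}$.
\item Call $\Fill(l,m,K)$ and $\Fill(m,r,K)$.
\end{enumerate}
\end{framed}

\subsection{Proof of correctness}

Every column $m$ with $1<m<n$ is the midpoint of exactly one call, and no other call touches $N_m$. The first call satisfies the hypothesis of the next lemma. So, by induction, the whole row is correct for every choice of $p$.

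\begin{lemma}\label{correct}
Suppose that $\Fill(l,r,L)$ starts with the correct values $c_l,c_r$ and with $L\supseteq K(l,r)$. If $r>l+1$, then $K=K(l,r)$, the output $c_m$ is correct, and both recursive calls satisfy the same hypothesis.
\end{lemma}

\begin{proof}
Line 2 gives $K=K(l,r)$. After line 3, $N_m[v\bmod p]$ counts the indices $k\notin K$ with $S_{k,m}\equiv v\pmod p$. Take such an index $k$, with $v\in[c_l,c_r]$. By monotonicity,
\[
S_{k,l}-c_r\ \le\ S_{k,m}-v\ \le\ S_{k,r}-c_l .
\]
Thus $S_{k,m}-v$ is a multiple of $p$ in $I_k(l,r)$, and since $k\notin K(l,r)$ it is zero. The second set in line 4 is therefore exactly $\{S_{k,m}:k\notin K\}\cap[c_l,c_r]$. So the union in line 4 consists of sums $S_{k,m}$, and includes all those in $[c_l,c_r]$. The smallest sum $c_m$ lies in $[c_l,c_r]$, so line 4 finds it.

Finally, $S_{k,l}\le S_{k,m}\le S_{k,r}$ and $c_l\le c_m\le c_r$ show that $I_k(l,m)$ and $I_k(m,r)$ are contained in $I_k(l,r)$ for every $k$. Hence $K$ contains $K(l,m)$ and $K(m,r)$.
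\end{proof}

\subsection{Running time analysis}

The pairs $(l,r)$ on which $\Fill$ is called form a binary tree $\mathcal{T}$ that depends only on $n$. It has $O(\log n)$ levels. Each level has fewer than $n$ nodes, and their intervals $[l,r]$ overlap only in endpoints. So for any non-decreasing sequence $u$ with entries of absolute value $O(n)$, telescoping on each level gives
\begin{equation}\label{telescope}
\sum_{(l,r)\in\mathcal{T}}(u_r-u_l+1)=O(n\log n).
\end{equation}

\begin{lemma}\label{few}
Let $u,w$ be non-decreasing integer sequences of length $n$, with entries of absolute value $O(n)$, that do not depend on $p$. The expected number of nodes $(l,r)\in\mathcal{T}$ for which $[u_l-w_r,\,u_r-w_l]$ contains a nonzero multiple of $p$ is $O(n^{1-\alpha}\log^2 n)$.
\end{lemma}

\begin{proof}
This interval has $(u_r-u_l)+(w_r-w_l)+1$ elements. By~\eqref{telescope}, these sizes add up to $O(n\log n)$. Apply Fact~\ref{prime} to each interval and sum.
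\end{proof}

\begin{lemma}\label{time}
Filling one row takes expected time $O(n^{2-\alpha}\log^2 n)$.
\end{lemma}

\begin{proof}
Computing $c_1$ and $c_n$ takes time $O(n)$. A call, without its recursive calls, takes time $O(|L|+c_r-c_l+1)$. The list $L$ is $[n]$ at the root, and otherwise it is the list $K$ of the parent, which has two children. By~\eqref{telescope} and Lemma~\ref{correct}, the total time is
\[
O\Bigl(n\log n+\sum_{(l,r)\in\mathcal{T}}|K(l,r)|\Bigr).
\]
Fix $k$ and apply Lemma~\ref{few} with $u_j=S_{k,j}$ and $w_j=c_j$. Both sequences are determined by the input alone. It follows that $k$ belongs to $O(n^{1-\alpha}\log^2 n)$ of the sets $K(l,r)$ in expectation. Summing over $k$ gives the bound.
\end{proof}

Counting residues takes time $\tilde{O}(n^{\omega+\alpha})$, and filling all $n$ rows takes expected time $\tilde{O}(n^{3-\alpha})$. The choice $\alpha=(3-\omega)/2$ proves Theorem~\ref{matrix}.

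\section{Monotone min-plus convolution}\label{sec:conv}

The second phase above did not use the form of $S$. Given the residue counts of each column, it finds the column minima of any integer array that has $O(n)$ rows and columns, non-decreasing rows, and entries of absolute value $O(n)$. The entries need only be available in constant time and not depend on $p$. To prove Theorem~\ref{conv}, we describe such an array for $C=A\diamond B$.

\medskip
\noindent\textbf{The array.} Let the entries of the monotone sequences $A,B$ lie in $[0,W]$, where $W=O(n)$. Extend $B$ by $B_t=B_1$ for $t<1$ and $B_t=2W$ for $t>n$; it is still non-decreasing. Put
\[
S_{k,j}=A_k+B_{j-k}\qquad (k\in[n],\ j\in[2,2n]).
\]
The new sums do not change the minima. If $j-k>n$, then $S_{k,j}\ge 2W\ge C_j$. If $j-k<1$, then $1\le j-1<k$, so $S_{k,j}=A_k+B_1\ge A_{j-1}+B_1\ge C_j$. Hence $\min_k S_{k,j}=C_j$.

\medskip
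\noindent\textbf{Counting residues.} In time $\tilde{O}(n^{1+\alpha})$, compute
\[
\Bigl(\sum_{k=1}^{n}x^{A_k\bmod p}\,z^k\Bigr)\Bigl(\sum_{t=2-n}^{2n-1}x^{B_t\bmod p}\,z^{t+n}\Bigr)
\]
and reduce the exponents of $x$ modulo $p$. For $j\in[2,2n]$, the coefficient of $x^ez^{j+n}$ is the number $N_j[e]$ of indices $k$ with $S_{k,j}\equiv e\pmod p$.

\medskip
\noindent\textbf{Filling the sequence.} Compute $C_2$ and $C_{2n}$ directly and call $\Fill(2,2n,[n])$. By Lemmas~\ref{correct} and~\ref{time}, this gives $C$ in expected time $\tilde{O}(n^{2-\alpha})$. The choice $\alpha=1/2$ proves Theorem~\ref{conv}.

\appendix
\section{When the columns of $B$ are monotone}

We prove Theorem~\ref{column}. The rows of $C$ need no longer be monotone, so we halve the interval of indices $k$ instead of the interval of columns.

By Section~\ref{sec:pre}, assume that all entries of $A$ and $B$ lie in $[0,W]$. As observed in~\cite{CDXZ22}, we may make the rows of $A$ non-increasing by replacing $A_{i,k}$ with $\min_{k'\le k}A_{i,k'}$. No sum increases, and $A_{i,k'}+B_{k,j}\ge A_{i,k'}+B_{k',j}\ge C_{i,j}$ for $k'\le k$, so $C$ is unchanged. After this step, compute the counts~\eqref{counts}, the row sums of $A$ and the column sums of $B$.

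\begin{lemma}\label{rank}
For fixed $i,j\in[n]$ and $t\in[0,2W]$, the number of indices $k$ with $A_{i,k}+B_{k,j}<t$ can then be computed exactly in expected time $\tilde{O}(n^\alpha+n^{1-\alpha})$.
\end{lemma}

\begin{proof}
The sequences $u_k=B_{k,j}$ and $w_k=t-A_{i,k}$ are non-decreasing. We must count the negative numbers among $d_k=u_k-w_k$. Let $g(d)=\floor{d/p}$ for $d\ge0$, and $g(d)=\floor{d/p}+1$ for $d<0$. Then
\[
\#\{k:d_k<0\}=\sum_k g(d_k)-\sum_k\floor{d_k/p}.
\]
The second sum takes time $O(p)$, because
\[
p\sum_k\floor{d_k/p}=\sum_k A_{i,k}+\sum_k B_{k,j}-nt-\sum_{e=0}^{p-1}N_{i,j}[e]\cdot\bigl((e-t)\bmod p\bigr).
\]

For the first sum, note that $g(-1)=g(0)$, so $g(d)\ne g(d-1)$ only when $d$ is a nonzero multiple of $p$. Let $G(l,r)=\sum_{l<k\le r}g(d_k)$. We need $g(d_1)+G(1,n)$, and we evaluate $G$ recursively along $\mathcal{T}$. At a leaf, $G(l,r)=g(d_r)$. At any other node, the interval $[u_l-w_r,\,u_r-w_l]$ contains $d_l,\dots,d_r$. If it contains no nonzero multiple of $p$, then $g$ is constant on it, and $G(l,r)=(r-l)\,g(d_r)$. Otherwise we evaluate the two children and add the results. By Lemma~\ref{few}, this last case occurs at $\tilde{O}(n^{1-\alpha})$ nodes in expectation.
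\end{proof}

The entry $C_{i,j}$ is the largest $t\in[0,2W]$ for which this count is zero, so binary search finds it with $O(\log n)$ counts. Since the counts are exact, the thresholds tested do not depend on $p$, and Lemma~\ref{rank} applies to each of them. The total expected time is $\tilde{O}(n^{\omega+\alpha}+n^{2+\alpha}+n^{3-\alpha})$, which is $\tilde{O}(n^{(3+\omega)/2})$ for $\alpha=(3-\omega)/2$.

\end{document}
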